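\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\E{\mathbb{E}}
\newcommand\e{\mathbf{e}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\poly{\mathrm{poly}}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\title[Lattice width and real-rootedness]{On the lattice width that forces
real-rootedness of the Ehrhart $h^\ast$-polynomial}
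\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice width, Ehrhart $h^\ast$-polynomial, Eulerian polynomial,
real-rootedness, self-concordant barrier}
\subjclass[2020]{05A15, 11H06, 26C10, 52B20}

\begin{document}

\begin{abstract}
By a theorem of Nill, the $h^\ast$-polynomial of a $d$-dimensional lattice
polytope has only real roots once the lattice width exceeds a threshold that
depends on $d$ alone. We determine the exponential growth rate of the optimal
threshold: it equals $(\pi/2)^{d/2+o(d)}$. For dilates of lattice polytopes, by
contrast, a factor linear in $d$ is known to suffice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $P$ be a $d$-dimensional polytope with vertices in a lattice
$\Lambda\subseteq\R^d$. By results of Ehrhart~\cite{Ehrhart} and
Stanley~\cite{Stanley},
\[
\Ehr_P(t) \ := \ \sum_{m\geq0}|mP\cap\Lambda|\,t^m \ = \
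\frac{h^\ast(P)(t)}{(1-t)^{d+1}},
\]
where $h^\ast(P)$ is a polynomial of degree at most $d$ with nonnegative
coefficients and constant term $1$. We are interested in how large $P$ has to be
for all roots of $h^\ast(P)$ to be real. Size is measured by the lattice width,
the minimum of $\max_P\xi-\min_P\xi$ over all nonzero $\xi$ in the dual lattice
$\Lambda^\ast$.

The simplest polytopes of width at least $r$ are the dilates $rP$. Brenti and
Welker~\cite{BW} proved that $h^\ast(rP)$ is real-rooted for large $r$, and Beck
and Stapledon~\cite{BS} obtained a bound on $r$ that depends only on $d$. Using
an interlacing family of polynomials, Jochemko~\cite{Jochemko} showed that
$r\geq d$ is enough. She also showed that a linear bound is necessary. Averkov,
Hofscheier and Nill~\cite[Question~5]{AHN} asked whether large width alone makes
the coefficients of $h^\ast(P)$ unimodal. Nill~\cite{Nill} recently proved that
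it even forces real-rootedness. Thus, for $d\geq2$,
\[
W(d) \ := \ \max\{\operatorname{width}(P) : \dim P=d,\
h^\ast(P)\text{ is not real-rooted}\}
\]
is finite. His proof is a limiting argument based on a lattice point estimate of
Basu and Oertel~\cite{BO}, and he points out that the constants it would give
are very likely far from optimal. This leaves the following problem.

\begin{quest}\label{quest:main}
How fast does $W(d)$ grow?
\end{quest}

We answer Question~\ref{quest:main} by showing that $W(d)^{1/d}$ converges to
$\sqrt{\pi/2}=1.2533\ldots$

\begin{thm}\label{thm:main}
Let $\beta>1$ and let $d$ be sufficiently large in terms of $\beta$.
\begin{enumerate}
\item[(i)] If $\beta>\sqrt{\pi/2}$, then the $h^\ast$-polynomial of every
$d$-dimensional lattice polytope of width at least $\beta^d$ has $d$ distinct,
negative roots.
\item[(ii)] If $\beta<\sqrt{\pi/2}$, then there is a $d$-dimensional lattice
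polytope of width at least $\beta^d$ whose $h^\ast$-polynomial is not
real-rooted.
\end{enumerate}
\end{thm}

The constant arises as follows. If $P$ has large width $w$, then $h^\ast(P)$ is
close to a multiple of the Eulerian polynomial. Near $t=-1$ the latter
oscillates with an amplitude of about $(2/\pi)^d$ times the sum of its
coefficients. The boundary of $P$ can change the coefficients by a relative
amount of order $1/w$. We show that all of this change, except for a part of
order about $1/w^2$, undergoes the same cancellation on the negative axis as the
Eulerian polynomial. We also show that the remaining part may undergo almost no
cancellation.

Section~\ref{sec:eulerian} contains two lemmas on oscillation along the negative
axis. Part~(i) is proved in Section~\ref{sec:wide} by means of a random
decomposition of the cone over $P$. The polytopes for part~(ii) are constructed
in Section~\ref{sec:optimality}, which can be read independently. We close with
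open questions in Section~\ref{sec:open}.

\section{Eulerian polynomials}\label{sec:eulerian}
Let $F_d(t)=\sum_{m\geq1}m^dt^m$. The numerator of this rational function is the
Eulerian polynomial. In this section and the next we write
\[
u=s+\pi i,\qquad t=e^{-u}=-e^{-s},\qquad s\in\R .
\]
The first lemma provides points at which $F_d$ is large and alternates in sign.
The function $\Phi$ in its proof is, up to normalization, an exponential Euler
spline of Schoenberg~\cite{Schoenberg}. The count of its sign changes is a
continuous analogue of the mutual interlacing in
\cite[Proposition~3.4]{Jochemko}.

\begin{lem}\label{lem:test}
For $d\geq2$ there are $2d+2\geq s_1>\cdots>s_d\geq-2d-2$ such that
\[
(-1)^jF_d(-e^{-s_j}) \ \geq \ d!\,|s_j+\pi i|^{-d-1}\qquad(1\leq j\leq d).
\]
\end{lem}
\begin{proof}
Let $\Phi(x,s)=\sum_{a\text{ odd}}e^{\pi iax}(s+\pi ia)^{-d-1}$. This function
is real and $\Phi(x+1,s)=-\Phi(x,s)$. For $0\leq x\leq1$ we have
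\[
d!\,\Phi(x,s) \ = \ e^{-sx}(x+t\partial_t)^d(1-t)^{-1}.
\]
For $s>0$ this follows by computing Fourier coefficients, and for other $s$ by
analytic continuation. In particular $d!\,\Phi(0,s)=F_d(t)$.

The function $\chi(x)=e^{sx}\partial_x\Phi(x,s)$ is of class $C^{d-2}$, is a
polynomial of degree at most $d$ between consecutive integers, and satisfies
$\chi(x+1)=-e^s\chi(x)$. Hence the number of its sign changes in $[0,1)$ is odd.
By Rolle's theorem this number does not decrease under differentiation, and the
piecewise linear function $\chi^{(d-1)}$ has at most two sign changes in
$[0,1)$. So $\chi$ has exactly one. Therefore $\Phi(\cdot,s)$ has a unique
maximum point $x(s)$ modulo $2$, which depends continuously on $s$, and
\[
0 \ < \ \int_{x(s)-1}^{x(s)}\partial_x\Phi(x,s)\sin\pi(x(s)-x)\,dx
\ = \ \pi\operatorname{Re}\bigl(e^{\pi ix(s)}u^{-d-1}\bigr).
\]
Thus $x(s)$ lifts to a continuous real function with
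$|x(s)-(d+1)\arg(u)/\pi|<1/2$. This gives $x(2d+2)<1$ and $x(-2d-2)>d$. Let
$s_j$ be the largest $s\leq2d+2$ with $x(s)=j$. Then $(-1)^j\Phi(0,s_j)$ is the
maximum of $|\Phi(\cdot,s_j)|$, which is at least the modulus of any Fourier
coefficient.
\end{proof}

The second lemma will be the source of all cancellation.

\begin{lem}\label{lem:torus}
Let $0\leq s\leq2d+2$, $n\leq d+1$ and $k\geq1$. Let $\Phi$ be a continuous
function on $(\R/\Z)^n$ whose Fourier coefficients are supported on a lattice of
rank at most $k$. Then
\[
\Bigl|\int_{[0,1)^n}e^{-u(\lambda_1+\cdots+\lambda_n)}\Phi(\lambda)\,
d\lambda\Bigr| \ \leq \ d^{O(k)}\Bigl|\frac{1-t}{u}\Bigr|^n\int|\Phi| .
\]
\end{lem}
\begin{proof}
The function $f(\lambda)=e^{-u\lambda}$ on $[0,1)$ has the Fourier coefficients
$(1-t)/(u+2\pi ia)$. They are bounded by $\alpha=|1-t|/|u|$, and
$1/(5d)\leq\alpha\leq1$. Since $\Phi$ is constant on the cosets of a subtorus
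$T$ of codimension at most $k$, it suffices to bound the mean of
$\prod_jf(\lambda_j)$ over one coset. Choose a set $I$ of at most $k$
coordinates such that forgetting them maps $T$ onto the remaining torus with
finite kernel.

On the coset every coordinate is either constant or uniformly distributed. For
$j\in I$ replace $f(\lambda_j)$ by its constant value in the first case, and by
its moving average over intervals of length $e^{-d^2}$ in the second. This
changes the mean by $O(d^2e^{-d^2})$. The Fourier coefficients of each new factor
have absolute sum $O(d^2)$. After expanding these factors we are left with means
of a character times $\prod_{j\notin I}f(\lambda_j)$. Such a mean is zero or, up
to a phase, a Fourier coefficient of this product. So it is at most
$\alpha^{n-|I|}$ in modulus, and the claim follows.
\end{proof}

\section{Polytopes of large width}\label{sec:wide}
Volumes are normalized so that the lattice has covolume one. Let $\Ehr^\circ_P$
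denote the Ehrhart series of the interior of $P$.

\begin{thm}\label{thm:approx}
Fix $\beta>1$ and $0<\eps<1/4$, and let $w=\beta^d$. Let $P$ be a
$d$-dimensional lattice polytope of width at least $w$ and volume $V$. For
$0\leq s\leq2d+2$, both $\Ehr_P(t)$ and $\Ehr_P^\circ(t)$ differ from $VF_d(t)$
by at most
\[
e^{o(d)}\bigl(w^{-1/2}+w^{-2+4\eps}(\pi/2)^d\bigr)\,V\,d!\,|u|^{-d-1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $\eps$ with $\beta^{2-4\eps}>\pi/2$. By reciprocity,
$\Ehr_P(t)=(-1)^{d+1}\Ehr^\circ_P(1/t)$ and $F_d(t)=(-1)^{d+1}F_d(1/t)$. Hence
Theorem~\ref{thm:approx} shows that $\Ehr_P$ has the sign of $F_d$ at all $d$
points of Lemma~\ref{lem:test}. So $h^\ast(P)$ has $d-1$ real roots of odd
multiplicity. Its degree is $d$, because a polytope of this width has an
interior lattice point. Thus all roots are real and simple. They are negative
since the coefficients are nonnegative and $h^\ast(P)(0)=1$.
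\end{proof}

The rest of the section is the proof of Theorem~\ref{thm:approx}. We assume that
$d$ is large. Implied constants depend only on $\beta$ and $\eps$, and $\poly$
stands for $d^{O(1)}$. A quantity is \emph{negligible} if it is at most
$V\exp(-\Omega(d^{4/3}))$. We put
\[
\theta=w^{-2+4\eps},\qquad \tau=w^{-\eps},\qquad k=d^{1/3}.
\]

\subsection{The cone and its barrier}
Let $\B$ denote the Euclidean unit ball. By John's theorem we may assume, after
an affine transformation, that $\B\subseteq P\subseteq d\B$. Let
$C\subseteq\R^{d+1}$ be the cone over $P\times\{1\}$ and let $\Gamma$ be the
corresponding lattice in $\R^{d+1}$, so that $\Gamma\cap\R^d=\Lambda$. Let
$\e=(0,1)$. The height of a point is $\hgt x=\ip{\e}{x}$, and its depth is the
concave function $\dep x=\max\{\delta:x-\delta\e\in C\}$.

Nonzero vectors of $\Lambda^\ast$ have length at least $w/(2d)$. By
Banaszczyk~\cite{Ban}, the covering radius of $\Lambda$ times the length of a
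shortest dual vector is at most $d/2$. So the covering radius is at most
$\varrho=d^2/w$.

We compare two measures $\mu$: the counting measure on $\Gamma$, and
$d$-dimensional volume on $\R^d\times\Z$. For a set $S$ we write
$S(t)=\int_St^{\hgt x}d\mu(x)$. For $S=C$ and $S=\operatorname{int}C$ the first
measure gives $\Ehr_P$ and $\Ehr_P^\circ$, and the second gives $VF_d$. Using
Voronoi cells we obtain for both measures
\begin{equation}\label{eq:crude}
\mu\{\hgt x=m,\ |\dep x|\leq\delta\} \ \leq \
V\bigl((m+\delta+\varrho)^d-\max(m-\delta-\varrho,0)^d\bigr).
\end{equation}

Let $\sigma\subseteq\Gamma$ be a linearly independent set of points of height
$1$. We call $S$ \emph{free over} $\sigma$ if it is the disjoint union of the
sets $S_0+\sum_{v\in\sigma}a_vv$, $a\in\N^\sigma$, where $S_0$ is bounded and
has heights in $(-1,d+2]$. Then $S(t)=S_0(t)/(1-t)^{|\sigma|}$, and the numerator
has nonnegative coefficients and degree at most $d+2$. With $s'=\max(s,1/d)$ it
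follows that
\begin{equation}\label{eq:free}
|S(t)|\leq e^2\tanh(s'/2)^{|\sigma|}S(e^{-s'})\qquad\text{and}\qquad
\mu(S_0)\leq e^2d^{-|\sigma|}S(e^{-1/d}).
\end{equation}

Let $K$ be the cone over $(1-\theta)P\times\{1\}$. For $\nu$ in the interior of
the dual cone $K^\ast$ put
\[
\Psi(\nu)=\log\int_Ke^{-\ip{\nu}{x}}dx,\qquad y(\nu)=-\nabla\Psi(\nu),\qquad
H(\nu)=\nabla^2\Psi(\nu).
\]
Let $H=AA^T$ be the Cholesky factorization and $\|h\|_\nu=|A(\nu)^Th|$. The
function $\Psi$ is self-concordant, that is,
$|D^3\Psi[h,h,h]|\leq2\|h\|_\nu^3$. Indeed, this is the inequality
$|\E Z^3|\leq2(\E Z^2)^{3/2}$ for centered log-concave random variables
\cite{BE}. We use the following standard properties of logarithmically
homogeneous self-concordant barriers and their Legendre transforms, see
\cite[Chapter~2]{NN} and \cite[Section~4.1]{Nes}.
\begin{enumerate}
\item[(B1)] $y$ and $A$ are homogeneous of degree $-1$, and
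$\ip{\nu}{y(\nu)}=\|\nu\|_\nu^2=d+1$.
\item[(B2)] $y(\nu)+A(\nu)\B\subseteq K$, and $\nu+h\in K^\ast$ if
$\|h\|_\nu\leq1$. Hence $|A(\nu)^{-1}x|\leq\ip{\nu}{x}$ for $x\in K$.
\item[(B3)] If $\ell=\|\nu_1-\nu\|_\nu$, then
$\ip{y(\nu)-y(\nu_1)}{\nu_1-\nu}\geq\ell^2/(1+\ell)$. If $\ell<1$, then
$(1-\ell)^2H(\nu)\preceq H(\nu_1)\preceq(1-\ell)^{-2}H(\nu)$.
\end{enumerate}
Let $b(\nu)=\ip{\nu}{\e}$ and let $\gamma(\nu)$ be the minimum of $\nu$ on
$(1-\theta)P\times\{1\}$. From (B1), (B2) and $\e+\B/3\subseteq K$ we get
\begin{equation}\label{eq:sizes}
|y(\nu)|,\ \|A(\nu)\| \ \leq \ \poly/\gamma(\nu),\qquad
\|A(\nu)^{-1}\| \ \leq \ 3b(\nu).
\end{equation}

\subsection{A random decomposition}
For the vertices $v$ of $P\times\{1\}$ choose small generic numbers $\omega_v$,
and let
\[
\cD \ = \ \{\nu:\ip{\nu}{v}\geq1/\tau+\omega_v\text{ for all }v\}.
\]
For $\nu\in\cD$ let $\sigma(\nu)$ be the set of $v$ for which equality holds. It
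is linearly independent. We take the $\omega_v$ so small that all vertices of
$\cD$ are within distance $1$ of $\e/\tau$. Then every $\nu\in\cD$ can be
written as
\begin{equation}\label{eq:split}
\nu=\nu'+\nu'',\qquad \nu'\in C^\ast,\quad \nu'\perp\sigma(\nu),\quad
|\nu''-\e/\tau|\leq1 .
\end{equation}
Here $\gamma(\nu')\geq\theta b(\nu')$ and $\gamma(\nu'')\geq1/(2\tau)$. Moreover
$\gamma(\nu)\leq\ip{\nu}{v}+\theta b(\nu)$ for every $v$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(\nu)\geq\frac1{2\tau},\qquad b(\nu)\leq\frac{2\gamma(\nu)}{\theta},
\qquad \gamma(\nu)\leq\frac3\tau\ \text{ if }\sigma(\nu)\neq\emptyset
\text{ and }b(\nu)\leq\frac{8d}{\theta}.
\end{equation}
For $g\in\R^{d+1}$ with $|g|\leq d^{-2}$ let $y_g(\nu)=y(\nu)+A(\nu)g$. This
point lies in the interior of $K$.

\begin{lem}\label{lem:decomp}
Every $X\in\operatorname{int}C$ has a unique representation $X=c+y_g(\nu)$ with
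$\nu=\nu(X,g)\in\cD$ and $c\in\cone\sigma(\nu)$. Moreover,
\begin{enumerate}
\item[(i)] if $b(\nu)\geq4/\tau$, then $\dep X\leq4(d+1)/b(\nu)$;
\item[(ii)] if $\nu=\nu(X,0)$ and $|A(\nu)^{-1}z|\leq r\leq1/2$, then
$X+z\in\operatorname{int}C$ and $\|\nu(X+z,0)-\nu\|_\nu\leq2r$.
\end{enumerate}
\end{lem}
\begin{proof}
The matrix $M=A^{-1}DA[h]$ is triangular, and $M+M^T=A^{-1}DH[h]A^{-T}$ has norm
at most $2\|h\|_\nu$. Comparing Frobenius norms gives
$\|M\|=O(\sqrt d\,\|h\|_\nu)$. Hence
\begin{equation}\label{eq:deriv}
-Dy_g=A(I+E(g))A^T,\qquad E(g)\text{ linear in }g,\qquad
\|E(g)\|=O(\sqrt d\,|g|).
\end{equation}
In particular $-y_g$ is strictly monotone. The condition $c\in\cone\sigma(\nu)$
says that $\nu$ minimizes $\ip{\cdot}{c}$ on $\cD$. So any two such pairs
satisfy
\begin{equation}\label{eq:mono}
\ip{\nu_1-\nu}{c_1-c} \ \leq \ 0,
\end{equation}
and uniqueness follows. For existence we need $\nu\in\cD$ with
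$\ip{\nu_1-\nu}{X-y_g(\nu)}\geq0$ for all $\nu_1\in\cD$. The Hartman--Stampacchia
theorem~\cite{HS} solves this inequality on every compact convex subset of $\cD$.
For fixed $\nu_1$ the left side tends to $-\infty$ as $|\nu|\to\infty$, because
$X\in\operatorname{int}C$ and $\ip{\nu}{y_g(\nu)}\leq2(d+1)$. Hence the solution
on the intersection of $\cD$ with a large ball is a solution on $\cD$.

For (i), \eqref{eq:split} gives
$b(\nu')\dep X\leq\ip{\nu'}{X}\leq\ip{\nu}{y_g(\nu)}\leq2(d+1)$ and
$b(\nu')\geq b(\nu)/2$. In (ii) the first claim is (B2). For
$\ell=\|\nu(X+z,0)-\nu\|_\nu$, (B3) and \eqref{eq:mono} give
$\ell^2/(1+\ell)\leq r\ell$.
\end{proof}

If $\nu=\nu(X,g)$, then $\nu=\nu(X-A(\nu)g,0)$. Thus
$\|\nu(X,0)-\nu\|_\nu\leq2d^{-2}$ by (ii). Note also that for a Borel set
$\cN\subseteq\cD$ on which $\sigma(\nu)=\sigma$ is constant, the set
$\{X:\nu(X,g)\in\cN\}$ and its translates by $\pm\theta\e$ are free over
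$\sigma$.

From now on $g$ is random. Its coordinates are independent, and each is a sum of
$d^3$ independent variables uniform on $[-d^{-6},d^{-6}]$. Its density $\eta$ is
at most $d^{O(d)}$. For $l\leq d^3$, the $l$-th derivative of $\eta$ in one
variable has total mass at most $d^{6l}$ in absolute value.

Write $\hat\nu=\nu/\gamma(\nu)$. We call $\nu\in\cD$ \emph{thin} if
\[
\det(H(\hat\nu)+\theta I) \ > \ \exp(d^{4/3})\det H(\hat\nu).
\]
We call $\nu$ \emph{bad} if it is thin or $|\sigma(\nu)|<d+1-k$, and \emph{good}
otherwise. The proof of the next lemma uses a covering in the spirit of the cap
coverings of B\'ar\'any and Larman~\cite{BL}, and Minty's parametrization of
monotone relations~\cite{Minty}.

\begin{lem}\label{lem:bad}
Let $M\geq1$, and consider the points $X\in\operatorname{int}C$ of height at most
$M$ in a translate of $\Gamma$. The number of them with $\nu(X,0)$ thin, and the
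expected number with $\nu(X,g)$ bad, are at most $M^{d+1}$ times a negligible
quantity.
\end{lem}
\begin{proof}
Choose a maximal family of points $\nu_i$ with $\gamma(\nu_i)=1$ and
$b(\nu_i)\leq2/\theta$ such that the balls $\|\nu-\nu_i\|_{\nu_i}\leq1/20$ are
disjoint. Let $H_i=H(\nu_i)$, $A_i=A(\nu_i)$ and $D_i=\det(H_i+\theta I)^{1/2}$.
The map $\nu\mapsto\theta\nu-y(\nu)$ is injective with Jacobian
$\det(H+\theta I)$. On the balls we have $\gamma\geq1/2$, so by \eqref{eq:sizes}
it maps them into $\poly\cdot\B$. Comparing volumes,
\begin{equation}\label{eq:cover}
\sum_iD_i \ \leq \ \sum_iD_i^2(\det H_i)^{-1/2} \ \leq \ d^{O(d)}.
\end{equation}

By \eqref{eq:gamma}, (B3) and maximality we can assign to each $X$ an index $i$
with $\|\hat\nu-\nu_i\|_{\nu_i}\leq1/8$, where $\nu=\nu(X,0)$. Applying (B2) to
the points $\e$ and $X+2\theta M\e$ of $K$ gives $|A_i^{-1}X|\leq\poly\cdot M$.
Cover the ball of this radius by $d^{O(d)}(M/\tau)^{d+1}$ grid cubes of side
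$\tau$. To each $X$ attach the product of a Voronoi cell of $\Lambda$ with
$[0,\varrho]$. These sets are disjoint, and $2\varrho\leq\tau\sqrt\theta$. Hence
each cube contains at most
\begin{equation}\label{eq:cube}
d^{O(d)}V\tau^{d+1}D_i
\end{equation}
of the points $A_i^{-1}X$. If $\nu(X,g)$ is thin for some $g$, then
$D_i^2\geq\exp(d^{4/3}-O(d))\det H_i$ by (B3). By \eqref{eq:cover} these $D_i$
sum to $\exp(-\Omega(d^{4/3}))$. This settles the thin case.

Now fix $X$ with index $i$ and let $\gamma_0=\gamma(\nu(X,0))$. To the
representation $X=c+y_g(\nu)$ associate
\[
n=A_i^T(\nu-\e/\tau)/\gamma_0,\qquad q=\gamma_0A_i^{-1}(c-X).
\]
Both vectors have length at most $\poly$, and
$g=-A(\nu/\gamma_0)^{-1}(A_iq+y(\nu/\gamma_0))$ is a $\poly$-Lipschitz function
of $(n,q)$. Let $U$ be the set of pairs $(n,q)$ that arise with
$|\sigma(\nu)|<d+1-k$. The probability of this event is at most
$d^{O(d)}\vol_{d+1}U$. For fixed $\sigma(\nu)=\sigma$ the vectors $q$ and $n$
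vary in orthogonal affine spaces of dimensions $|\sigma|$ and $d+1-|\sigma|$.
So the map $(n,q)\mapsto n-\tau q$, which is injective by \eqref{eq:mono}, has
Jacobian $\tau^{|\sigma|}\geq\tau^{d+1-k}$ on $U$.

Let $p$ be the center of the cube containing $A_i^{-1}X$. By \eqref{eq:split},
the image of $U$ lies in the set $S_p$ of points within $\poly\cdot\tau$ of a
vector $A_i^T\nu'$ of length at most $\poly$, where $\nu'\in C^\ast$ is
orthogonal to some $c\in C$ with $|A_i^{-1}c-p|\leq\poly\cdot\tau$. Thus the
probability is at most $d^{O(d)}\tau^{k-d-1}$ times the Euclidean volume of
$S_p$. Any two orthogonal pairs $(\nu',c)\in C^\ast\times C$ satisfy
\eqref{eq:mono}. Hence passing from $A_i^{-1}c$ to $A_i^{-1}c-A_i^T\nu'$ does not
decrease distances. It follows that no point lies in more than $d^{O(d)}$ of the
sets $p-S_p$, so their volumes sum to at most $d^{O(d)}M^{d+1}$. By
\eqref{eq:cube} and \eqref{eq:cover}, the expected number of $X$ with
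$|\sigma(\nu)|<d+1-k$ is at most $d^{O(d)}\tau^kVM^{d+1}$.
\end{proof}

Averaging over translates gives the same bounds for the second measure. Put
\[
\Xi(\nu) \ = \ \{\xi\in\Gamma^\ast:\|\xi\|_\nu\leq d^8\}.
\]

\begin{lem}\label{lem:rank}
If $\nu\in\cD$ is not thin, $\sigma(\nu)\neq\emptyset$ and $b(\nu)\leq8d/\theta$,
then $\Xi(\nu)$ has rank $O(k)$. If $b(\nu)\leq\sqrt w$, then
$\Xi(\nu)\subseteq\Z\e$.
\end{lem}
\begin{proof}
Take $r$ independent vectors of $\Xi(\nu)$. By \eqref{eq:gamma} their Gram
determinant with respect to $H(\hat\nu)$ is at most $(\poly/\tau)^{2r}$. We have
$\Gamma^\ast/\Z\e=\Lambda^\ast$. So by Minkowski's theorem their Gram determinant
with respect to $H(\hat\nu)+\theta I$ is at least $\theta^r(w/\poly)^{2r-2}$. All
eigenvalues of the second form relative to the first are at least $1$, so the
quotient of the two Gram determinants is at most $\exp(d^{4/3})$. Hence
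$(w^{2\eps}/\poly)^r\leq w^2\exp(d^{4/3})$, and $r=O(k)$. If
$b(\nu)\leq\sqrt w$, then \eqref{eq:sizes} gives $|\xi|<w/(2d)$ for all
$\xi\in\Xi(\nu)$.
\end{proof}

\subsection{Lattice points near the boundary}
A proportion $1/w$ of the lattice points of $C$ can lie on $\partial C$. The
next proposition shows that far fewer are very close to $\partial C$ without
lying on it.

\begin{prop}\label{prop:shell}
For both measures and all $m\geq1$,
\[
\mu\{\hgt x=m,\ 0<|\dep x|\leq2\theta\} \ \leq \ e^{o(d)}\theta Vm^{d+1}.
\]
\end{prop}
\begin{proof}
Only the counting measure needs an argument. We begin with large heights.
Triangulate $\partial P$ using its vertices. Modulo $\e$ the cones over the
maximal simplices $\sigma$ form a complete fan, which a generic vector partitions
into half-open cones. Accordingly, for $\delta<1$, each of the sets
$\{0<\pm\dep x\leq\delta\}$ is a disjoint union of sets that are free over these
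$\sigma$. Let $\xi_\sigma\in\Gamma^\ast$ be the primitive inner normal and
$N_\sigma$ the normalized volume of $\sigma$, so that
$\sum_\sigma N_\sigma\ip{\xi_\sigma}{\e}=d!\,V$. Since depth $0$ is excluded, the
piece belonging to $\sigma$ meets at most $\delta\ip{\xi_\sigma}{\e}$ lattice
hyperplanes parallel to $\sigma$. Each of them contributes $N_\sigma$ points to
$S_0$. Hence for $M\geq d^2$
\begin{equation}\label{eq:high}
\mu\{\hgt x=M,\ 0<|\dep x|\leq\delta\} \ \leq \
2\delta\,d!\,V\binom{M+d-1}{d-1} \ \leq \ 6d\,\delta VM^{d-1}.
\end{equation}
Let $R=d^2$. Let $Y$ be the set of points $x'$ of height $m$ with
$0<|\dep x'|\leq7\theta$ such that $Rx'$ or $(R+1)x'$ lies in $\Gamma$. By
\eqref{eq:high}, $|Y|\leq\poly\cdot\theta VR^dm^{d-1}$.

We compare the points to be counted with $Y$. For a positive definite form $q$
on a lattice $L$ of rank $r$ let $\Theta_L(q)=\sum_{z\in L}e^{-\pi q(z)}$. By
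\cite[Section~1]{Ban}, the terms with $q(z)\leq r$ carry at least half of the
sum, the corresponding sum over a translate of $L$ is at most $\Theta_L(q)$, and
$\Theta_L(q)\leq R^r\Theta_L(R^2q)$. If $\dep x>-3\theta$, let
$\nu_x=\nu(x+3\theta\e,0)$ and $q_x(z)=d^5|A(\nu_x)^{-1}z|^2$ for $z\in\R^d$.

Let $x$ be one of the points to be counted. By Lemma~\ref{lem:bad} we may assume
that $\nu_x$ is not thin. We have $b(\nu_x)\leq8d/\theta$ by
Lemma~\ref{lem:decomp}(i), and $\sigma(\nu_x)\neq\emptyset$ by \eqref{eq:sizes}.
Let $\tilde q_x=(1-2/d)q_x$, and let a star denote dual forms. Every vector of
$\Lambda^\ast$ with $\tilde q_x^\ast\leq d$ lifts to an element of $\Xi(\nu_x)$,
because $\|\e\|_{\nu_x}\leq1$. By Lemma~\ref{lem:rank} these vectors span a
lattice of rank $O(k)$. Therefore
$\Theta_{\Lambda^\ast}(\tilde q_x^\ast)\leq
R^{O(k)}\Theta_{\Lambda^\ast}(R^2q_x^\ast)$, and Poisson summation gives
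\begin{equation}\label{eq:theta}
\Theta_\Lambda(q_x/R^2) \ \geq \ e^{-o(d)}R^d\,\Theta_\Lambda(\tilde q_x).
\end{equation}

Let $x'$ have height $m$ and $q_x(x'-x)\leq d$. By Lemma~\ref{lem:decomp}(ii),
both points $x+3\theta\e\pm(x'-x)$ lie in $\operatorname{int}C$, so
$|\dep x'|\leq7\theta$ by concavity. Together with (B3), the same lemma gives
$\tilde q_x\leq(1-1/d)q_{x'}\leq q_x$. Now let $z\in\Lambda$ with
$q_x(z/R)\leq d$. Since $x\notin\partial C$ and $C$ is convex, at least one of
the points $x+z/R$, $x-z/R$, $x+z/(R+1)$ is not on $\partial C$. This point lies
in $Y$. Summing over $z$ and using \eqref{eq:theta} we obtain
\[
e^{-o(d)}R^d \ \leq \ \sum_{x'\in Y,\ q_x(x'-x)\leq d}
\frac{\exp(-\pi(1-1/d)q_{x'}(x'-x))}{\Theta_\Lambda((1-1/d)q_{x'})}.
\]
When we sum over $x$, each $x'$ contributes at most $1$. So the number of points
$x$ is at most $e^{o(d)}R^{-d}|Y|$.
\end{proof}

\subsection{Cancellation}
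Fix a sign. For a Borel set $\cN\subseteq\cD$ consider the random set
$S_\cN=\{X\mp\theta\e:\nu(X,g)\in\cN\}$.

\begin{prop}\label{prop:cancel}
Suppose that all $\nu\in\cN$ are good and satisfy $b(\nu)\leq8d/\theta$. Then for
both measures, up to a negligible error,
\[
|\E S_\cN(t)| \ \leq \ e^{o(d)}(d|u|)^{-d-1}\,\E S_\cN(e^{-1/d}).
\]
If $b(\nu)\leq\sqrt w$ on $\cN$, then the values of $\E S_\cN(t)$ for the two
measures differ by a negligible amount.
\end{prop}
\begin{proof}
Let $\cN_\sigma=\{\nu\in\cN:\sigma(\nu)=\sigma\}$. This set lies in a face of
$\cD$ parallel to $\sigma^\perp$. Let $J(\nu,g)$ be the Jacobian of
$(\nu,\lambda)\mapsto y_g(\nu)+\sum_{v\in\sigma}\lambda_vv$, where $\nu$ varies
in this face. By \eqref{eq:deriv}, $J(\nu,g)=J(\nu,0)\det(I+E'(g))$ for a
compression $E'$ of $E$. So $J$ is a polynomial in $g$, and $|J|\leq2J(\nu,0)$
for complex $g$ with $|g|\leq2d^{-2}$. By Lemma~\ref{lem:decomp},
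\begin{equation}\label{eq:total}
\sum_\sigma\int_{\cN_\sigma}J(\nu,0)\,d\nu \ \leq \
\vol\{x\in C:\hgt x\leq d+2\} \ \leq \ d^{O(d)}V .
\end{equation}
For fixed $X$ we change variables from $g$ to the pair $(\nu,\lambda)$ that
represents $X$. Integrating over $X$ then gives
\begin{equation}\label{eq:mean}
\E S_\cN(t) \ = \ \sum_\sigma\frac1{(1-t)^{|\sigma|}}\int_{\cN_\sigma}
\int_{[0,1)^\sigma}e^{-u\sum\lambda_v}\,
\Phi_\nu\Bigl(\sum\lambda_vv\Bigr)d\lambda\,d\nu .
\end{equation}
Here $\Phi_\nu(c)=\int\varphi_\nu(x-c)\,d\mu(x)$, and $\varphi_\nu$ is the density
of the image of the measure $h(g)\eta(g)\,dg$ under
$g\mapsto y_g(\nu)\mp\theta\e$, where
$h(g)=J(\nu,g)\exp(-u\hgt(y_g(\nu)\mp\theta\e))$.

The function $\Phi_\nu$ is $\Gamma$-periodic. Its Fourier coefficients are
$\hat\varphi_\nu(\xi)$, where $\xi\in\Gamma^\ast$ for the counting measure and
$\xi\in\Z\e$ for the other one. We integrate by parts $d^3$ times in one
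coordinate of $g$ and apply Cauchy's estimate to $h$. This yields
\[
|\hat\varphi_\nu(\xi)| \ \leq \ J(\nu,0)\bigl(d^7/\|\xi\|_\nu\bigr)^{d^3}.
\]
By \eqref{eq:sizes}, for $r\geq1$ at most $(e^{O(d)}r)^{d+1}$ vectors
$\xi\in\Gamma^\ast$ satisfy $\|\xi\|_\nu\leq r$. Hence the frequencies outside
$\Xi(\nu)$ contribute at most $e^{-d^3}J(\nu,0)$ to $\Phi_\nu$. By
\eqref{eq:total} their effect on \eqref{eq:mean} is negligible. The second claim
now follows from Lemma~\ref{lem:rank}.

For the first claim, apply Lemmas~\ref{lem:rank} and~\ref{lem:torus}. Up to a
negligible total error, they bound the term of $\sigma$ in \eqref{eq:mean} by
$d^{O(k)}|u|^{-|\sigma|}\iint|\Phi_\nu|\,d\lambda\,d\nu$. Since $|h|\leq2J$, the
double integral is at most $2\,\E\mu(S_0)$, where $S_0$ generates the free set
$S_{\cN_\sigma}$. We conclude by \eqref{eq:free} and $|\sigma|\geq d+1-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
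We have
\[
C=(\operatorname{int}C-\theta\e)\setminus\{-\theta<\dep x<0\},\qquad
\operatorname{int}C=(\operatorname{int}C+\theta\e)\sqcup\{0<\dep x\leq\theta\}.
\]
In either case call the last set $S_5$, and split
$\operatorname{int}C\mp\theta\e$ into four sets of the form $S_\cN$. The set $S_1$
belongs to the bad $\nu$. The sets $S_2$, $S_3$, $S_4$ belong to the good $\nu$
with $b\leq\sqrt w$, with $\sqrt w<b\leq8d/\theta$, and with $b>8d/\theta$. We
take expectations and compare the two measures. We will use that
$\sum_mm^le^{-s'm}\leq(1+s')\,l!\,(s')^{-l-1}$.

By \eqref{eq:free} and Lemma~\ref{lem:bad}, $\E S_1(t)$ is negligible. The two
values of $\E S_2(t)$ differ negligibly by Proposition~\ref{prop:cancel}. On
$S_3$ we have $|\dep x|\leq\poly/\sqrt w$ by Lemma~\ref{lem:decomp}(i). Thus
\eqref{eq:crude} and Proposition~\ref{prop:cancel} give
\[
|\E S_3(t)| \ \leq \ e^{o(d)}w^{-1/2}V\,d!\,|u|^{-d-1}.
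\]
Again by Lemma~\ref{lem:decomp}(i), $S_4$ lies in $\{0<|\dep x|\leq2\theta\}$, as
does $S_5$. Both are disjoint unions of sets that are free over some $\sigma$
with $|\sigma|\geq d+1-k$. Their measure at height $0$ is negligible by
\eqref{eq:crude}. So \eqref{eq:free} and Proposition~\ref{prop:shell} give
\[
|S_4(t)|+|S_5(t)| \ \leq \
e^{o(d)}\theta V\,d!\Bigl(\frac{\tanh(s'/2)}{s'}\Bigr)^{d+1}.
\]
From $\sinh x\leq xe^{x^2/6}$ we get $x^2\coth^2x\geq1+2x^2/3$ for $x>0$. Hence
\[
(s')^2\coth^2(s'/2) \ \geq \ 4+\tfrac23(s')^2 \ \geq \ (2/\pi)^2|u|^2 .
\]
Thus $\tanh(s'/2)/s'\leq\pi/(2|u|)$, which completes the proof.
\end{proof}

\section{Optimality of the bound}\label{sec:optimality}
We first find, in a fixed dimension $n$, a piecewise linear function whose
twisted Ehrhart series shows almost no cancellation. We then combine about $d/n$
copies of it. The alcove triangulation of $\R^D$ is cut out by the hyperplanes
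$x_a\in\Z$ and $x_a-x_b\in\Z$. It is unimodular and regular. Indeed, if
$q(x)=\sum_ax_a^2+\sum_{a<b}(x_a-x_b)^2$, then the alcoves are the domains of
linearity of the convex interpolation $\hat q$ of $q$ at $\Z^D$, and
$0\leq\hat q-q\leq D^2$.

\begin{lem}\label{lem:block}
There is a constant $c_0>0$ with the following property. Let $n\geq3$ be odd and
$\Delta=\{1\geq x_1\geq\cdots\geq x_n\geq0\}$. Then there are
\begin{itemize}
\item a lattice $\Lambda_n=\frac1M\Z^{n-1}\times\frac1{MB}\Z$ with integers
$M,B\geq1$,
\item a regular $\Lambda_n$-triangulation of $\Delta$ that does not subdivide
$\partial\Delta$,
\item a function $g$ that is affine on its simplices, integral at its vertices
and zero on $\partial\Delta$,
\end{itemize}
and a number $t\in(-1,0)$ such that $|\kappa_1(t)|\geq c_0n^{-3}2^{-n}M^nB$,
where
\[
\kappa_j(t) \ = \ \sum_{m\geq1}t^m\sum_{x\in m\Delta\cap\Lambda_n}
\bigl(\cos(2\pi jm\,g(x/m))-1\bigr).
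\]
\end{lem}
\begin{proof}
Let $M=n^2+n+1$. We work in $M\Delta$ with the lattice $\Z^{n-1}\times\frac1B\Z$
and let $B\to\infty$. The simplex $n^2\Delta+(n,\ldots,2,1)$ lies in the interior
of $M\Delta$. Let $G$ be its facet in the hyperplane $x_n=1$ and let $a$ be the
opposite vertex. Cone the alcove triangulation of $G$ to $a$. Then place the
vertices of $M\Delta$ to obtain a regular triangulation of $M\Delta$.

Call the pyramid over an alcove a \emph{needle} if no facet of the alcove lies in
$\partial G$. There are at least $(1-1/n)n^{2n-2}$ needles. The vertical
projection of $a$ is a vertex of $G$, and all alcove hyperplanes through this
vertex support $G$. Hence its barycentric coordinates $b_1,\ldots,b_n$ with
respect to the base of a needle are nonzero integers, and $|b_i|\leq n^2$. In
particular, the $x_n$-slope of the lifting function on a needle depends on the
heights of all its $n+1$ vertices. For generic heights $\omega$ it therefore
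differs from the $x_n$-slope on every other simplex.

Choose a convex sequence $(\gamma_j)_{0\leq j\leq R}$ whose consecutive
differences strictly separate the distinct slopes. Replace $a$ by the points
$a+(j/B)e_n$ with heights $\omega(a)+\gamma_j/B$. For large $B$ every old simplex
is a cell of the new regular subdivision, provided that in a simplex of slope
$\zeta$ we replace $a$ by the copy that minimizes $\gamma_j-\zeta j$. Among these
simplices, each needle has an apex of its own. The remaining cells have total
normalized volume $o(B)$, and we refine them to get a regular triangulation. Let
$g$ be an integer $l_\sigma$ at the apex of the needle $\sigma$, and $0$ at all
other vertices.

Decompose $M\Delta$ into half-open simplices. Then $(1-t)^{n+1}\kappa_1(t)$ is a
sum over the lattice points of their fundamental parallelepipeds. For a needle
of lattice height $h=n^2B+O(1)$, these points have the coordinates
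$\vartheta,-b_1\vartheta,\ldots,-b_n\vartheta$ modulo $1$, where
$\vartheta\in\frac1h\Z/\Z$. Put
$\varphi_\sigma(\vartheta)=(-1)^{\{\vartheta\}+\sum_i\{-b_i\vartheta\}}$. This is
a step function with at most $J=2n^3$ jumps. It is even almost everywhere because
$n$ is odd, so its Fourier coefficients are real. Passing to Riemann integrals,
\[
2^{n+1}\kappa_1(-1) \ = \ n^2B\sum_\sigma
\bigl(\hat\varphi_\sigma(l_\sigma)-\hat\varphi_\sigma(0)\bigr)+o(B).
\]
We have $|\hat\varphi_\sigma(l)|\leq J/(\pi|l|)$ and
$\sum_l\hat\varphi_\sigma(l)^2=1$, so some coefficient has modulus at least
$1/(2J)$. As the coefficients tend to $0$, two of them differ by at least
$1/(5n^3)$. Choose $l_\sigma$ to give the larger one for all needles, or the
smaller one for all needles. For one of these two choices the sum has modulus at
least $1/(10n^3)$ times the number of needles. Since $M^n\leq e^2n^{2n}$, the
claim follows for $t$ close to $-1$.
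\end{proof}

\subsection{The polytopes}
Fix $n$ and the data of Lemma~\ref{lem:block}, and let $L=n^2$. Let $d$ be large,
let $N$ be the largest even integer with $N(n+1)\leq d$, and put $r=d-N(n+1)$.
Divide the coordinates of $\R^{d-1}$ into sets $X$, $Z$ and $Y$ of sizes
$N(n-1)$, $N$ and $k=N-1+r$, and let
\[
\Lambda' \ = \ \tfrac1{LM}\Z^X\times\tfrac1{LMB}\Z^Z\times\Z^Y .
\]
Group the vertices of an alcove according to their $Y$-coordinates. The groups
span faces, which we call \emph{blocks}, and the alcove is the join of its
blocks. Different blocks vary in disjoint sets of coordinates. Subdivide every
block by the alcove triangulation scaled by $1/L$, and take joins. This gives a
triangulation $\cT$ of $\R^{d-1}$. (A similar blockwise refinement is used by
Orden and Santos~\cite{OS}.) The barycentric coordinates of a simplex of $\cT$
are linear forms in those of the surrounding alcove, with integer coefficients of
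modulus at most $L$.

Let $I$ consist of $n-1$ elements of $X$ and one element of $Z$. An $n$-simplex
of $\cT$ is \emph{marked of type} $I$ if
\begin{itemize}
\item its coordinates outside $I$ are constant integers,
\item its coordinates in $I$ lie in $[2/L,1-2/L]$ modulo $1$, and
\item it is a translate of $\Delta/L$ for an ordering of $I$ in which the element
of $Z$ comes last.
\end{itemize}
Modulo $\Z^{d-1}$ there are $(L-4)^n(n-1)!$ marked simplices of each type. Their
identification with $\Delta$ carries $\Lambda'$ to $\Lambda_n$. Adjacent vertices
of $\cT$ within a block differ by at most $1/L$ in each coordinate. So a simplex
of $\cT$ has at most one marked face in each block, and the types of its marked
faces are disjoint.

On a simplex of $\cT$ with a marked face of type $I$, let $g_I$ be the
homogeneous extension of $g$, evaluated at the barycentric coordinates belonging
to that face. On all other simplices let $g_I=0$. This is continuous because $g$
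vanishes on $\partial\Delta$. For $\eps=(\eps_I)$ with $\eps_I\in\{0,\pm1\}$ put
$g_\eps=\sum_I\eps_Ig_I$. Take a rational convex lifting function for the
triangulation in Lemma~\ref{lem:block} that vanishes on $\partial\Delta$ and
stays convex when $\pm g$ is added. Extend it in the same way, and let $f_3$ be
the sum of the extensions over all $I$. Let $f_2$ be the interpolation of
$q-\hat q$ on $\cT$.

There is an integer $Q\geq1$, depending only on $n$, such that
$Qm\,\psi(x/m)\in\Z$ for all $x\in\Lambda'$, $m\geq1$ and
$\psi\in\{\hat q,f_2,f_3,g_I\}$. We set
\[
f \ = \ Q\,(d^6\hat q+d^2f_2+f_3).
\]

\begin{lem}\label{lem:convex}
If $d$ is large, then $f-g_\eps$ is convex for every $\eps$.
\end{lem}
\begin{proof}
The function is convex on each simplex of $\cT$. Consider a wall of $\cT$, and
the direction from a point of the wall to one of the two opposite vertices. In
this direction the barycentric coordinates of both adjacent simplices change at a
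total rate $O(d)$. So the derivative of $Qf_3-g_\eps$ jumps by $O(d)$, and that
of $f_2$ by $O(d^3)$. If the wall lies in the boundary of an alcove, then the
derivative of $\hat q$ jumps by at least $2/L$. Otherwise it does not jump, and
the derivative of $f_2$ jumps by at least $2/L^2$. In both cases the total jump
is positive.
\end{proof}

Let $w\geq1$ be an integer and $H=d^9w^2$. For large $d$ we have
$|f|+|g_\eps|\leq H$ on $[0,w]^{d-1}$. Define
\[
P_\eps \ = \ \{(x,z):x\in[0,w]^{d-1},\ 0\leq z\leq2H-f(x)+g_\eps(x)\}.
\]
Triangulate the marked simplices as in Lemma~\ref{lem:block} and take joins. The
upper bound for $z$ is affine on the resulting simplices and integral at their
vertices. So $P_\eps$ is a lattice polytope for $\Lambda=\Lambda'\times\Z$. It
lies between the prisms of heights $H$ and $3H$ over $[0,w]^{d-1}$. Hence its
width is at least $w$, and with $V_0=w^{d-1}(LM)^{nN}B^N$ we have
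\begin{equation}\label{eq:sandwich}
V_0Hm^d \ \leq \ |mP_\eps\cap\Lambda| \ \leq \ 3V_0H(m+1)^d .
\end{equation}

\begin{prop}\label{prop:large}
There is an absolute constant $c_1$ such that, for all large $d$, some $\eps$
satisfies $|\Ehr_{P_\eps}(t)|\geq V_0\,d!\,2^{-d}n^{-c_1d/n}$.
\end{prop}
\begin{proof}
Let $G_\eps=\Ehr_{P_\eps}+\Ehr_{P_{-\eps}}-2\Ehr_{P_0}$. For $y\in\frac1Q\Z$ we
have $\lfloor y\rfloor+\lfloor-y\rfloor=\frac1Q\sum_{j=1}^Qe^{2\pi ijy}-1$.
Choose the $\eps_I$ independently, equal to $0$ with probability $1-p$ and to
each of $\pm1$ with probability $p/2$. Writing $y_I=m\,g_I(x/m)$, we get
\[
\E G_\eps(t) \ = \ \frac1Q\sum_{j=1}^Q\sum_{m\geq1}t^m
\sum_{x\in[0,mw]^{d-1}\cap\Lambda'}
\Bigl(\prod_I\bigl(1+p(\cos(2\pi jy_I)-1)\bigr)-1\Bigr).
\]
The sets $I$ with $y_I\neq0$ are disjoint, so this is a polynomial in $p$ of
degree at most $N$. A point $x$ contributes to the coefficient of $p^N$ only if
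these sets partition $X\cup Z$.

To compute this coefficient, reduce the coordinates of $x$ modulo $m$ to
$(0,m]$. The residues of the $Y$-coordinates cut $(0,m]$ into intervals of
integer lengths. The formula
$x=\int_0^m\lceil(x-\vartheta\mathbf 1)/m\rceil\,d\vartheta$ expresses $x$ by the
vertices of an alcove, and the intervals correspond to its blocks. Thus for a
contributing point the residues of the $N$ sets $I$ lie in $N$ different
intervals. In an interval of length $m'$ they form a lattice point in the
$m'$-th dilate of a marked simplex.

Consequently an occupied interval has weight $(L-4)^n(n-1)!\,\kappa_j(t)$, and
an empty interval has weight $t_0=t/(1-t)$. There are
$N!\,(N(n-1))!/(n-1)!^N$ ways to distribute $X\cup Z$ over the occupied
intervals. Each cut point is the residue of a nonempty set of $Y$-coordinates.
The residue $m$ has $w+1$ preimages in $[0,mw]$, and every other residue has $w$.
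Using exponential generating functions for $Y$, we find that the coefficient of
$p^N$ equals
\[
w^{d-1}\,k!\,N!\,(N(n-1))!\,(L-4)^{nN}\cdot a_N\cdot
\frac1Q\sum_{j=1}^Q\kappa_j(t)^N,
\]
where
\[
a_N \ = \ [v^{N-1+r}]\,\frac{(e^v-1)^{N-1}e^{(1+1/w)v}}{(1-t_0(e^v-1))^{N+1}}
\ = \ (1+o(1))\frac{(N(t_0+1/2))^r}{r!}.
\]
Here $r<2n+2$ and $t_0>-1/2$, so $a_N\geq1/2$ for large $d$. The $\kappa_j(t)$
are real and $N$ is even, so the last sum is at least $\kappa_1(t)^N$. Moreover
$k!\,N!\,(N(n-1))!\geq d!\,n^{-O(N)}$. By Lemma~\ref{lem:block} the coefficient
is at least $V_0\,d!\,2^{-d}n^{-O(d/n)}$, with an absolute implied constant. By
Chebyshev's theorem, a monic polynomial of degree $N$ attains modulus at least
$4^{-N}$ on $[0,1]$. Hence a bound of the same form holds for some $|G_\eps(t)|$,
and so for one of its three terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose an odd $n$ with $\beta^2<(\pi/2)n^{-c_1/n}$. Let $w=\lceil\beta^d\rceil$
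and let $P_\eps$ be as in Proposition~\ref{prop:large}. Suppose that
$h_d=h^\ast(P_\eps)$ is real-rooted for infinitely many $d$. For these $d$ the
functions
\[
\frac1d\log\frac{h_d(z)}{V_0H\,d!}
\]
are holomorphic on $\mathbb C\setminus(-\infty,0]$, and their imaginary parts are
bounded by $\pi$. For $0<z<1$ we have $F_d(z)\sim d!\,(-\log z)^{-d-1}$. So by
\eqref{eq:sandwich} the functions converge on $(0,1)$ to
$\log((z-1)/\log z)$. By Vitali's theorem they converge on the whole slit plane.
Since all roots are real, $|h_d(t)|\leq|h_d(t+i\delta)|$ for $\delta>0$. Letting
$d\to\infty$ and then $\delta\to0$ we obtain
\[
|\Ehr_{P_\eps}(t)| \ \leq \ V_0H\,d!\,\pi^{-d}e^{o(d)} .
\]
As $H=\beta^{2d}e^{o(d)}$, this contradicts Proposition~\ref{prop:large}.
\end{proof}

\section{Open questions}\label{sec:open}
Both halves of the proof lose subexponential factors, and we have made no attempt
to optimize them.

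\begin{quest}
Is $W(d)\,(2/\pi)^{d/2}$ bounded above and below by powers of $d$?
\end{quest}

The construction in Section~\ref{sec:optimality} relies on simplices with few
lattice points and very large volume. It gives no information about smooth
polytopes.

\begin{quest}
Does a width that is polynomial in $d$ force the $h^\ast$-polynomial of a smooth
$d$-dimensional lattice polytope to be real-rooted?
\end{quest}

\end{document}
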